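\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\gr}{\mathrm{graph}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{lgrthm}[thrm]{Algorithm}
\newtheorem{dfntn}[thrm]{Definition}

\title{A strongly backward stable reduction\\ to Hamiltonian Schur form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
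Paige and Van Loan asked in 1981 for a method of cubic cost that returns the
Hamiltonian Schur form of a Hamiltonian matrix close to a given one. We give a
randomized method with a complete error analysis. For every real or complex
Hamiltonian matrix of order $2n$ that has such a form, it attains a Hamiltonian
backward error $\delta$ with $O(n^3\log^2(n/\delta))$ operations on numbers of
$O(\log(n/\delta))$ bits. The eigenvalues may be defective, and they may lie on
or arbitrarily near the imaginary axis. Moreover, we bound the distance to the
Hamiltonian matrices without imaginary eigenvalues, with a H\"older exponent
that does not depend on $n$.
\end{abstract}

\noindent{\bf Keywords.} Hamiltonian Schur form, Van Loan's curse, Lagrangian
subspace, two-sided block Rayleigh quotient, strong backward stability.

\noindent{\bf AMS subject classification.} 65F15, 65G50, 93B40

\section{Introduction}

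The Hamiltonian Schur form is the basic decomposition behind algebraic Riccati
equations and linear-quadratic and $H_\infty$ control. Let
$J=\smat{0&I\\-I&0}$. A matrix $H$ of order $2n$ is Hamiltonian if $JH$ is
Hermitian, and a Hamiltonian Schur form of $H$ is
\begin{equation}\label{eq:schur}
U^*HU=\mat{T&G\\0&-T^*},\qquad U^*U=I,\quad U^*JU=J,
\end{equation}
with $G$ Hermitian and $T$ upper triangular (quasi-triangular in the real
case). Paige and Van Loan~\cite{PV81} showed that the form exists when $H$ has
no imaginary eigenvalue; the general existence question is answered
in~\cite{LMX99}. They asked for an $O(n^3)$ method that is \emph{strongly
backward stable}, i.e., whose result is exact for a nearby \emph{Hamiltonian}
matrix. The problem became known as Van Loan's curse.

Several methods come close. Van Loan's own method~\cite{VL84} gives the
eigenvalues only. Byers' Hamiltonian QR algorithm~\cite{Bye86} needs an
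off-diagonal block of rank one, and an obstacle to extending it is described
in~\cite{AM91}. The methods of~\cite{BMX97,BMX98,BBMX02} preserve the structure
of a related problem of twice the size. The closest earlier work is the $O(n^3)$
method of Chu, Liu and Mehrmann~\cite{CLM07}, revisited in~\cite{Wat06} and
improved for clustered eigenvalues in~\cite{MSW09}. It is a practical answer to
the question. However, its authors state that a complete error analysis is not
available, and their evidence for strong stability is numerical and concerns
matrices with no eigenvalue near the imaginary axis.

For unstructured matrices, complete analyses now exist. Banks, Garza-Vargas,
Kulkarni and Srivastava~\cite{BGKS23} make the eigenproblem well conditioned by
a small random perturbation. On this basis, Colbrook~\cite{Col26} computes a
Schur form with $O(n^3\log^2(n/\delta))$ operations and $O(\log(n/\delta))$
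bits. The recipe does not carry over to~\eqref{eq:schur}: a random Hamiltonian
perturbation can create simple imaginary eigenvalues, and then the form no
longer exists. A suitable perturbation has to be computed from $H$.

A related method is the two-sided approach of Absil and Van
Dooren~\cite{AV10}. They work with a pair of subspaces spanned by $Y_L$ and
$Y_R$, form the block Rayleigh quotient $(Y_L^*Y_R)^{-1}Y_L^*HY_R$, and decouple
their equations with its Ritz vectors. For Hamiltonian $H$, they obtain the left
subspace by applying $J$ to a right one. Their iteration is local, and the
choice $Y_L=JY_R$ is not available for the subspace sought
in~\eqref{eq:schur}, on which $Y_R^*JY_R=0$. Quotients of the same form appear below for other pairs of
subspaces, which can be computed for every $H$, after setting aside the
directions in which $Y_L^*Y_R$ is nearly singular.

In this paper, we obtain a reduction (Section~\ref{sec:alg}) that uses
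only standard kernels (Section~\ref{sec:impl}). We prove that it is strongly
backward stable for \emph{every} real or complex matrix that has a Hamiltonian
Schur form, with the same orders of cost and precision as in~\cite{Col26}
(Section~\ref{sec:analysis}, Theorem~\ref{thm:main}). The computed $T$ has its
spectrum in the open left half-plane. This solves the problem of Paige and Van
Loan in the sense in which~\cite{Col26} solves its unstructured counterpart: the
method is randomized, its cost is cubic up to a factor $\log^2(n/\delta)$, and
its precision is optimal up to a constant factor. The method is compared with
earlier ones in Section~\ref{sec:comp}, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

The field $\ff$ is $\rr$ or $\cc$. All subspaces are complex. When $\ff=\rr$, a
subspace \emph{over $\ff$} is one that is closed under conjugation. Norms are
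Euclidean or spectral, $\im Z=(Z-Z^*)/2i$, and
$\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of a Hermitian matrix. The
span of $\smat{I\\Z}$ is written $\gr(Z)$. The \emph{stable} and \emph{unstable}
subspaces of a matrix are its spectral subspaces for the open left and right
half-planes. The letter $c$ denotes absolute constants, and
\[
a\lesssim b\quad\text{means}\quad a\le(2n)^c\,b .
\]

We write $H=JA$ with $A$ Hermitian and put $B=iJ$, so that
$H-i\omega I=J(A+\omega B)$. The order of $J$ and $B$ is determined by the
context, and $\omega$ is always real. The columns of
$E_\pm=2^{-1/2}\smat{I\\ \mp iI}$ span the eigenspaces of $B$ for $\pm1$. For
$z=(x,y)$ and $z_\pm=E_\pm^*z$,
\begin{equation}\label{eq:B}
z^*Bz=\|z_+\|^2-\|z_-\|^2=-2\,\im x^*y .
\end{equation}
A matrix $V$ is \emph{symplectic} if $V^*JV=J$; then $\|V^{-1}\|=\|V\|$.

\begin{dfntn}[Lagrangian subspaces]
An $n$-dimensional subspace $\calL$ of $\cc^{2n}$ is \emph{Lagrangian} if
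$z^*Bz=0$ on $\calL$. Its \emph{residual} for $A$ is the maximum of $|z^*Az|$
over the unit vectors of $\calL$.
\end{dfntn}

If $X$ is an orthonormal basis of a Lagrangian subspace, then $U_X=[X,-JX]$ is
unitary and symplectic, and
\begin{equation}\label{eq:blocks}
U_X^*AU_X=\mat{R&F^*\\F&G},\qquad U_X^*HU_X=\mat{F&G\\-R&-F^*}.
\end{equation}
The residual is $\|R\|$, and it is zero exactly when the subspace is invariant
under $H$. If $H$ has no imaginary eigenvalue, its stable and unstable subspaces
are Lagrangian~\cite{PV81}. By the Courant--Fischer theorem, every residual is
at least
\[
\mu(H):=\sup_{\omega}\,\max\{0,\,-\lambda_n(A+\omega B),\,
\lambda_{n+1}(A+\omega B)\}.
\]
Hence $\mu(H)=0$ whenever $H$ has a Hamiltonian Schur form. By Weyl's
inequality, $|\mu(H)-\mu(H')|\le\|H-H'\|$.

We will use the symplectic matrices
\[
V(\phi,X,Q)=e^{-\phi J}\mat{I&0\\X&I}\mat{Q&0\\0&Q},
\qquad \phi\in\rr,\quad X=X^*,\quad Q^*Q=I .
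\]
If $e^{\phi J}\calP=\gr(Z)$, then $V(\phi,X,Q)^{-1}\calP=\gr(Q^*(Z-X)Q)$. A
\emph{random angle} is uniform on $[0,2\pi)$. The next proposition rests on a
crude form of a resolvent bound of Davies and Simon~\cite{DS06}.

\begin{prpstn}\label{prp:angle}
Let $\phi$ be a random angle. Each of the following holds with probability at
least $0.99$.
(a) For a given $K$ of order at most $n$ with $\|K\|\le1$, we have
$\|(I+e^{i\phi}K)^{-1}\|\lesssim1$.
(b) For a given $n$-dimensional subspace $\calP$ on which $z^*Bz\ge0$, we have
$e^{\phi J}\calP=\gr(Z)$ with $\|Z\|\lesssim1$.
\end{prpstn}
\begin{proof}
With probability at least $0.99$, no nonzero eigenvalue of $e^{i\phi}K$ has its
argument within $\alpha=\pi/(100n)$ of $\pi$. In a Schur basis,
$M=(I+e^{i\phi}K)^{-1}$ is then triangular with diagonal entries bounded by
$1/\sin\alpha$. Since $M+M^*\succeq0$, its other entries are bounded by
$2/\sin\alpha$. This proves (a). By~\eqref{eq:B}, $\calP$ is spanned by
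$E_++E_-K$ with $\|K\|\le1$. So $e^{\phi J}\calP$ is spanned by
$E_++e^{2i\phi}E_-K$, whose upper block is $2^{-1/2}(I+e^{2i\phi}K)$. Thus (b)
follows from (a).
\end{proof}

We also need to keep a matrix function away from singularity on the whole real
line by means of a real perturbation. Related estimates for complex shifts of
real random matrices are found in~\cite{BGKS20,JSS20}.

\begin{prpstn}\label{prp:gauss}
Let $g:\rr\to\cc^{k\times k}$, $k\le n$, have norm and Lipschitz constant at
most $\kappa$, where $\kappa\ge1$. Let $0<\eps\le1/(40n)$, let
$\Gamma_1,\Gamma_2$ have independent real standard normal entries, and put
$\Lambda=I+\eps\Gamma_2$. With probability at least $0.99$, we have
$\|\Gamma_1\|,\|\Gamma_2\|\le20n$ and
\[
\|(g(\omega)+\eps\Gamma_1-i\omega\Lambda)^{-1}\|\lesssim\kappa^4\eps^{-3}
\quad\text{for all }\omega .
\]
\end{prpstn}
\begin{proof}
Let $\sigma(\omega)$ be the least singular value of
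$g(\omega)+\eps\Gamma_1-i\omega\Lambda$, and let $t<1/2$. If
$\sigma(\omega)\le2t$, some column $j$ is within $2t\sqrt n$ of the span of the
others. Condition on the other columns and take a unit vector $w$ orthogonal to
them. As a vector of $\rr^2$, $w^*\Gamma_1e_j$ has a covariance $\Sigma$ of
trace one. So $w^*(\Gamma_1-i\omega\Gamma_2)e_j$ has covariance
$\Sigma+\omega^2(I-\Sigma)$, with one eigenvalue at least $1/2$ and the other at
least $\omega^2/2$. It lies in a given disc of radius $r$ with probability
$O(\min\{r,r^2/|\omega|\})=O(r^{3/2}|\omega|^{-1/2})$. The expected measure of
$\{|\omega|\le5\kappa:\sigma(\omega)\le2t\}$ is therefore
$\lesssim\kappa(t/\eps)^{3/2}$.

By Markov's inequality, the bounds on $\Gamma_1,\Gamma_2$ hold with probability
at least $0.995$. When they do, $\sigma$ is $3\kappa$-Lipschitz and $\sigma\ge1$
for $|\omega|\ge5\kappa$. If moreover $\sigma\le t$ somewhere, the above set has
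measure at least $t/(3\kappa)$. This has probability
$\lesssim\kappa^2t^{1/2}\eps^{-3/2}$, which is below $0.005$ for
$t=(2n)^{-c}\eps^3\kappa^{-4}$.
\end{proof}

Finally, we call $D$ \emph{modal} if it is diagonal ($\ff=\cc$), or real and
block diagonal with blocks of order one or of the form $\smat{a&b\\-b&a}$,
$b\neq0$ ($\ff=\rr$). We write $A_D=\smat{0&D^*\\D&0}$.

\section{Two-sided reduction}\label{sec:alg}

The main task is to find a Lagrangian subspace with small residual. The first
procedure does half of this: it bounds $z^*Az$ from below only. In all the
algorithms, random choices are independent, blocks may be empty, and
eigenvectors of real symmetric matrices and orthonormal bases of subspaces over
$\rr$ are taken real.

\begin{lgrthm}[semidefinite subspace]\label{al:semi}
Let $A=A^*\in\ff^{2n\times2n}$ and $\theta\in(0,1)$ be given.
\begin{enumerate}
\item Compute the unstable subspace $\calP$ of $J(A+i\theta^2I)$. For a random
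angle $\phi$, write $e^{\phi J}\calP=\gr(X-iQSQ^*)$ with $X$ Hermitian, $Q$
unitary and $S=\diag(s_j)$ real. Replace $A$ by $V^*AV$, where $V=V(\phi,X,Q)$.
\item Let $N$ consist of the columns $(e_j,0)$ with $s_j\le\theta$. Let $Y_\pm$
consist of the columns $(2s_j)^{-1/2}(e_j,\mp is_je_j)$ with $s_j>\theta$.
\item Compute $Y_\pm^*AY_\pm=Q_\pm\diag(\alpha^\pm_j)Q_\pm^*$ with $Q_\pm$
unitary, $\alpha_j^+$ nonincreasing and $\alpha_j^-$ nondecreasing. If
$\ff=\rr$, take for $Q_-$ the matrix $\overline{Q_+}$ with its columns reversed.
\item For a random angle $\psi$, return the span of
$V[\,N,\ Y_+Q_++e^{i\psi}Y_-Q_-\,]$.
\end{enumerate}
\end{lgrthm}

In point 3, we have $Y_\pm^*BY_\pm=\pm I$. Hence $\mp iY_\pm^*AY_\pm$ is the
block Rayleigh quotient $(Y^*JY)^{-1}Y^*JHY$ of~\cite{AV10} at $Y=Y_\pm$.
Point~4 joins in pairs the Ritz vectors on which $B$ has opposite signs.

The second procedure removes weakly coupled auxiliary variables. It applies to
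\begin{equation}\label{eq:ext}
\hat A=\mat{A'&C^*\\C&-A_D},\qquad \hat J=\mat{J&0\\0&-J},\qquad \hat B=i\hat J,
\end{equation}
where $A'$ is Hermitian of order $2n$ and $D$ is modal of order $m\le n$.
Vectors are written $w=(z,\xi)$ with $\xi=(p,q)$, and $p_j,q_j$ are the parts of
$p,q$ that belong to the block $D_j$ of $D$. To \emph{swap} block $j$ is to take
$(q_j,-p_j)$ as the new $(p_j,q_j)$. This preserves the form~\eqref{eq:ext} and
$\|C\|$, and it replaces $D_j$ by $-D_j^*$.

\begin{lgrthm}[removal of auxiliary variables]\label{al:remove}
Let $\rho>0$ be given, with a subspace $\hat\calL$ over $\ff$ of dimension $n+m$
on which $w^*\hat Aw=w^*\hat Bw=0$.
\begin{enumerate}
\item Put $u=p-i\rho q$ and $v=q+i\rho p$. Find $K$ and $Z$ such that
$v=Kz_++Zu$ on $\hat\calL$, and partition $Z$ like $D$.
\item While $|\det Z_{jj}|>3$ for some $j$, swap block $j$ and update $K$ and
$Z$.
\item Return $\{z:\ (z,0,q)\in\hat\calL\text{ for some }q\}$.
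\end{enumerate}
\end{lgrthm}

The use of symplectic swaps to increase a determinant is due to Mehrmann and
Poloni~\cite{MP12}. Here the parameter $\rho$ keeps all intermediate systems
well conditioned, and conjugate eigenvalues are swapped together so that the
result is real.

For a tolerance $\delta\in(0,1/2]$, the reduction uses the parameters
\[
\eps=(2n)^{-c_0}\delta,\quad \gamma=\eps^{c_1},\quad\rho=\eps^{c_2},\quad
\tau=\eps^{c_3},\quad \nu=\eps^2\tau,\quad\theta=(\eps\nu)^2 .
\]
The absolute constants $c_0,c_1,c_2,c_3\ge1$ are chosen, in this order, in
Section~\ref{sec:analysis}.

\begin{lgrthm}[two-sided reduction]\label{al:main}
Let $H=JA\in\ff^{2n\times2n}$ be Hamiltonian with $\|H\|\le1$.
\begin{enumerate}
\item Apply Algorithm~\ref{al:semi} to $\pm A+2\nu I$ to obtain $\calL_\pm$.
\item For a random angle $\phi$, write
$e^{\phi J}\calL_\pm=\gr(X\pm Q\,\diag(t_j)\,Q^*)$ with $X$ Hermitian, $Q$
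unitary and $t_j$ real. Replace $A$ by $V^*AV$, where $V=V(\phi,X,Q)$.
\item Put $l_j^\pm=(e_j,\pm t_je_j)$. Let $N$ consist of the columns $(e_j,0)$
with $|t_j|\le\tau$. For $|t_j|>\tau$, let $Y_+$ have the columns
$|2t_j|^{-1/2}l_j^+$ and $Y_-$ the columns $-\sign(t_j)|2t_j|^{-1/2}l_j^-$. With
$W=[\tau^{-1/2}N,\ -\tau^{1/2}JN,\ [Y_+,Y_-]]$, write
\begin{equation}\label{eq:W}
W^*(A+\omega B)W=\mat{R_0&F_0^*+i\omega I&C_x^*\\
F_0-i\omega I&G_0&C_y^*\\ C_x&C_y&A_1+\omega B}.
\end{equation}
\item Draw $\Gamma_1,\Lambda$ as in Proposition~\ref{prp:gauss}. Obtain $A'$
from $A$ by making in~\eqref{eq:W} the replacements
\[
A_1\leftarrow A_1+2\eps\,\diag(I,-I),\quad R_0\leftarrow0,\quad
F_0\leftarrow\Lambda^{-1}(F_0+\eps\Gamma_1),\quad C_y\leftarrow C_y\Lambda^{-*}.
\]
\item Compute orthonormal bases $Y_R$ and $Y_u$ of the stable and unstable
subspaces of $JA_1$. Put $Y_L=JY_u$ and $R_1=(Y_L^*Y_R)^{-1}Y_L^*JA_1Y_R$. Find
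$Q_1$ and a modal $D$ with $\|Q_1DQ_1^{-1}-R_1\|\le\gamma$
(Proposition~\ref{prp:diag}). Put
\[
V_0=[Y_R,\ Y_u(Y_R^*Y_L)^{-1}],\quad V_1=V_0\,\diag(Q_1,Q_1^{-*}),\quad
C=\tau^{1/2}V_1^*C_xN^* .
\]
\item Form~\eqref{eq:ext} and apply Algorithm~\ref{al:remove} to the stable
subspace of $\hat J\hat A$. Call the result $\calL$.
\item Let $X_1$ be an orthonormal basis of $V\calL$, and let $F,G$ be the upper
blocks of $U_{X_1}^*HU_{X_1}$. With new $\Gamma_1,\Lambda$, put
$F'=\Lambda^{-1}(F+\eps\Gamma_1)$ and $H'=\smat{F'&G\\0&-F'^*}$. Compute an
orthonormal basis $X_2$ of the stable subspace of $H'$, and let $F_s,G_s$ be the
upper blocks of $U_{X_2}^*H'U_{X_2}$.
\item Find $Q_2$ and a modal $D'$ with $\|Q_2D'Q_2^{-1}-F_s\|\le\gamma$
(Proposition~\ref{prp:diag}), and a QR factorization $Q_2=Q_3R_3$. Return
\[
U=U_{X_1}U_{X_2}\diag(Q_3,Q_3),\qquad T=R_3D'R_3^{-1},\qquad G=Q_3^*G_sQ_3 .
\]
\end{enumerate}
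\end{lgrthm}

In point 1, $A$ is nearly nonnegative on $\calL_+$ and nearly nonpositive on
$\calL_-$. Where these subspaces are well separated, a small change of $A$ makes
both inequalities strict, and this excludes imaginary eigenvalues. That is the
role of the block $A_1$. The columns of $N$ are the directions in which the two
subspaces nearly meet.

In point 5, the difficulty is that these directions are coupled to $A_1$ through
$C_x$, which is not small in the scaled basis $W$. We therefore attach a copy of
$A_1+\omega B$ with the opposite sign, which cancels the term of the Schur
complement that is quadratic in $C_x$. The copy is not part of the data, so it
may be perturbed in the scaled basis, where its conditioning does not depend on
$\tau$. In the original basis its coupling carries a factor $\tau^{1/2}$, so
point 6 can remove it again.

\section{Implementation}\label{sec:impl}

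We use the standard floating-point model~\cite{Hig02} with unit roundoff
$\mathbf u$ and no overflow or underflow. As in~\cite{BGKS23}, uniform and
normal random numbers are available to working precision. A quantity is
\emph{polynomial} if it is at most $\eps^{-c}$. An error is \emph{negligible}
if, for each constant $c$, it is at most $\eps^c$ once $\mathbf u$ and the
stopping tolerances are suitable fixed powers of $\eps$.

Products, inverses and QR factorizations cost $O(n^3)$ operations. They have
negligible error when the data have negligible error and the norms of the
matrices and inverses involved are polynomial~\cite{Hig02}. For a Hermitian $M$
of polynomial norm, Jacobi's method~\cite[Ch.~5]{Wil65} gives a real diagonal
$S$ and, with negligible error, a unitary $Q$ such that $M-QSQ^*$ is negligible.
With the largest pivot it needs $O(n^2\log(1/\eps))$ rotations, each of cost
$O(n\log n)$ if the entries are kept in a heap. The nonzero singular values of a
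projector $P$ are at least one. So Jacobi's method applied to $PP^*$ gives an
orthonormal basis of the range of $P$, with negligible error if $\|P\|$ is
polynomial.

Stable and unstable subspaces are the ranges of $(I\mp\sign(M))/2$, and
$\sign(M)$ is computed by iterating $f(M)=(M+M^{-1})/2$~\cite{Rob80}. The next
result is proved in~\cite[\S3]{Col26} under a bound on the condition number of
the eigenvectors. We keep the telescoping argument used there, but we only have
a resolvent bound.

\begin{prpstn}\label{prp:sign}
Let $M$ have order at most $4n$, and let $\kappa\ge1$ bound $\|M\|$ and
$\|(M-i\omega I)^{-1}\|$ for all $\omega$. Then $\|\sign(M)\|\le6\kappa^3$. If
$\kappa$ is polynomial and $M$ is known with negligible error, then
$O(\log(1/\eps))$ steps give $\sign(M)$ with negligible error.
\end{prpstn}
\begin{proof}
Put $d_\phi(M)=(\cos\phi\,I+i\sin\phi\,M)^{-1}$,
$r_\phi(M)=d_\phi(M)(\cos\phi\,M+i\sin\phi\,I)$ and
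$\beta(M)=\max_\phi\|r_\phi(M)\|$. Treating separately the case
$|\tan\phi|\le1/(2\kappa)$, we get $\|d_\phi\|\le3\kappa^2$ and
$\beta\le6\kappa^3$. In the variable $(z-1)/(z+1)$, the map $r_\phi$ is
multiplication by $e^{-2i\phi}$ and $f$ is squaring. This gives
$r_{\phi+\pi/2}=1/r_\phi$ and
\[
r_{2\phi}\circ f=\frac{r_\phi+r_{\phi+\pi/2}}2,\qquad
f^{\circ k}=2^{-k}\sum_{j=0}^{2^k-1}r_{j\pi/2^k},\qquad
\sign=\frac1\pi\int_0^\pi r_\phi\,d\phi .
\]
Hence $\beta(f(M))\le\beta(M)$, and $\beta(M)$ bounds $1$, $\|M\|$, $\|M^{-1}\|$
and $\|\sign(M)\|$. Since $\partial_\phi r_\phi=i(I-r_\phi^2)$, we also have
$\|f^{\circ k}(M)-\sign(M)\|\le2^{1-k}\pi\beta^2$. Next,
\[
d_\phi=\cos\phi\,I-i\sin\phi\,r_\phi,\qquad
r_\phi(M')-r_\phi(M)=d_\phi(M')(M'-M)d_\phi(M).
\]
So a perturbation of norm $e\le1/(4\beta)$ changes each $r_\phi$, and therefore
$\beta$ and each $f^{\circ k}$, by at most $8\beta^2e$. By induction, the
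computed iterates have $\beta\le12\kappa^3$ and negligible local errors. Each
local error changes the final iterate by at most $8(12\kappa^3)^2$ times its
norm, and these changes add up.
\end{proof}

Points 5 and 8 rely on two known results. The first is
from~\cite[Th.~1.4]{BGKS23} for $\ff=\cc$ and from~\cite[\S1.1]{BGKS20} for
$\ff=\rr$ (see also~\cite{JSS20}). The second is~\cite[Th.~1.1]{Col26}.
\begin{itemize}
\item[(R)] There are constants $k_0,c$ with this property. Let
$M\in\ff^{k\times k}$, $k\ge k_0$, $\|M\|\le1$, $0<s<1/(2k)$, and let $\Gamma$
have independent standard normal entries in $\ff$. With probability at least
$0.97$, the matrix $M+s\Gamma$ has an eigenvector basis of condition number at
most $(k/s)^c$, and its eigenvalues are at least $(s/k)^c$ apart.
\item[(S)] For $M\in\cc^{k\times k}$ with $\|M\|\le1$ and $0<s<1/2$, a randomized
algorithm with $O(k^3\log^2(k/s))$ operations and $O(\log(k/s))$ bits returns
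$Q$ and an upper triangular $T$ such that, with probability at least $0.99$,
$\|M-QTQ^*\|\le s$ and $\|Q^*Q-I\|\le s$.
\end{itemize}
Statement (R) extends to $k<k_0$ with a larger $c$. Indeed, the discriminant of
$M+s\Gamma$ is a polynomial in $\Gamma$ of bounded degree, whose leading form is
$s^{k(k-1)}$ times the discriminant of $\Gamma$. By the Carbery--Wright
inequality~\cite{CW01}, its modulus exceeds a constant multiple of $s^{k(k-1)}$
with probability $0.99$. This bounds the gaps from below, and Lagrange
interpolation then bounds the spectral projectors.

\begin{prpstn}\label{prp:diag}
Let $M\in\ff^{k\times k}$, $k\le n$, $\|M\|\lesssim1$, be known with negligible
error. With $O(n^3\log^2(1/\eps))$ operations and probability at least $0.95$,
one obtains $Q\in\ff^{k\times k}$ and a modal $D$ with
$\|QDQ^{-1}-M\|\le\gamma$. The numbers $\|Q\|$, $\|Q^{-1}\|$, $\|D\|$ and
$1/|b|$, for each block $\smat{a&b\\-b&a}$ of $D$, are at most $(2n/\gamma)^c$
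with $c$ independent of $c_1,c_2,c_3$.
\end{prpstn}
\begin{proof}
After scaling, apply (R) to $M'=M+\gamma\Gamma/(40n)$ and (S) to $M'$ with a
negligible tolerance. With probability at least $0.95$, both succeed and
$\|M'-M\|\le\gamma/2$. Compute the eigenvectors of the triangular factor by back
substitution. The inverse of each system is bounded by the eigenvector condition
number divided by the gap, and these stay polynomial under negligible
perturbations. We thus have the eigenvalues and unit eigenvectors of $M'$ with
negligible error. If $\ff=\rr$, a nonreal eigenvalue is at least half the gap
away from $\rr$, so the real eigenvalues can be identified. For each of them,
rotate the eigenvector so that its largest entry is real and take the real part.
For each conjugate pair, take the real and imaginary parts of one eigenvector.
This changes the condition number by a bounded factor.
\end{proof}

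\section{Backward error analysis}\label{sec:analysis}

We first analyze the algorithms in exact arithmetic. Lemma~\ref{lmm:semi} treats
the pairing of Ritz vectors, Lemma~\ref{lmm:remove} the removal of the auxiliary
variables, and Lemma~\ref{lmm:ext} the extended problem. Rounding errors are
added in the proof of the theorem. The finitely many constants hidden in
$\lesssim$ do not depend on $c_0,\dots,c_3$. We fix $c_0$ so large that
$\eps\le1/(40n)$ and that each estimate $a\lesssim\eps b$ below implies
$a\le\delta b/2$.

\begin{lmm}\label{lmm:semi}
There is $\eta\lesssim\sqrt\theta$ with the following property. If $\|A\|\le2$
and $\lambda_n(A+\omega B)>\eta$ for all $\omega$, then, with probability at
least $0.98$, Algorithm~\ref{al:semi} returns a Lagrangian subspace over $\ff$
on which $z^*Az\ge-\eta\|z\|^2$. The basis in point 4 has norm
$\lesssim\theta^{-1/2}$ and a left inverse of norm $\lesssim1$.
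\end{lmm}
\begin{proof}
Let $M=J(A+i\theta^2I)$. Then $\|(M-i\omega I)^{-1}\|\le\theta^{-2}$ and
$BM+M^*B=2\theta^2I$. So $z^*Bz$ increases along the solutions of $\dot z=Mz$.
It is thus positive definite on $\calP$ and negative definite on the stable
subspace, and both have dimension $n$. On the event of
Proposition~\ref{prp:angle}(b), we get $\|V\|\lesssim1$ and $0<s_j\lesssim1$. If
$A$ is real, then $M^TJ+JM=0$, so $z^TJz'$ is constant along pairs of solutions
and vanishes on $\calP$. The matrix $X-iQSQ^*$ is then symmetric, so that $V$ is
real and $Y_-=\overline{Y_+}$.

Put $P_\pm=\smat{I\\ \mp iS}$. Since $VP_+$ spans $\calP$ and $P_-^*JP_+=0$, the
invariance of $\calP$ gives $(VP_-)^*(A+i\theta^2I)VP_+=0$. In the new
coordinates, which we use from now on,
\begin{equation}\label{eq:cross}
\|P_-^*AP_+\|\lesssim\theta^2 .
\end{equation}
Each column of $N$ is within $\theta$ of the corresponding columns of both $P_+$
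and $P_-$, and $\|Y_\pm\|\lesssim\theta^{-1/2}$. Hence
$\|N^*AN\|\lesssim\theta$, $\|N^*AY_\pm\|\lesssim\sqrt\theta$ and
$\|Y_-^*AY_+\|\lesssim\theta$. For $z=Na+Y_+Q_+b^++Y_-Q_-b^-$, we therefore have
$\|a\|\le\|z\|$, $z^*Bz=\|b^+\|^2-\|b^-\|^2$ and, with
$\eta_0\lesssim\sqrt\theta$,
\begin{equation}\label{eq:ritz}
\Bigl|z^*Az-\sum_j\bigl(\alpha_j^+|b_j^+|^2+\alpha_j^-|b_j^-|^2\bigr)\Bigr|
\le\eta_0\bigl(\|a\|^2+\|b^+\|^2+\|b^-\|^2\bigr).
\end{equation}

We claim that $\alpha_j^++\alpha_j^-\ge-2\eta_0$ for all $j$. If this fails for
some $j$, choose $\omega$ with $\alpha_j^++\omega=\alpha_j^--\omega<-\eta_0$. The
vectors $z$ with $b_k^+=0$ for $k<j$ and $b_k^-=0$ for $k>j$ form a subspace of
dimension $n+1$. On it, \eqref{eq:ritz} gives
$z^*(A+\omega B)z\le\eta_0\|z\|^2$. So the original matrix has
$\lambda_n(A+\omega B)\le\eta_0\|V\|^2$, which a suitable
$\eta\lesssim\sqrt\theta$ excludes.

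The output is the subspace $b^-=e^{i\psi}b^+$. It is Lagrangian, and on it
$z^*Az\ge-\eta_0(\|a\|^2+4\|b^+\|^2)$. The entries $x_j$ of $z=(x,y)$ with
$s_j>\theta$ form the vector
\[
\diag\bigl((2s_j)^{-1/2}\bigr)\,(I+e^{i\psi}Q_-Q_+^*)\,Q_+b^+ .
\]
On the event of Proposition~\ref{prp:angle}(a), it follows that
$\|b^+\|\lesssim\|z\|$. This proves the bounds. Finally, let $\ff=\rr$ and let
$w_1,\dots,w_m$ be the columns of $Y_+Q_+$. The basis consists of $N$ and the
vectors $w_j+e^{i\psi}\overline{w}_{m+1-j}$, which conjugation permutes up to the
factor $e^{-i\psi}$.
\end{proof}

\begin{lmm}\label{lmm:remove}
Let $\hat A$ have entries in $\ff$. Let $\kappa\ge1$ bound $\|A'\|$, $\|D\|$ and
the numbers $1/|b|$ of the blocks of $D$, and let
$\|C\|\le\rho\le1/(144n\kappa^2)$. Then Algorithm~\ref{al:remove} stops after
$O(n\log(1/\rho))$ swaps and returns a Lagrangian subspace over $\ff$ on which
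\[
\boxed{\,|z^*A'z|\le32\sqrt n\,\kappa\rho\,\|z\|^2 .\,}
\]
This remains true if we only require $|\det Z_{jj}|\ge2$ at each swap and
$|\det Z_{jj}|\le4$ for all $j$ at the end.
\end{lmm}
\begin{proof}
Put $h=(1+\rho^2)/2$ and $e(w)=h\|z_-\|^2+\rho\|\xi\|^2$. On $\hat\calL$,
\eqref{eq:B} gives $2\,\im p^*q=\|z_-\|^2-\|z_+\|^2$, and hence
\begin{equation}\label{eq:energy}
\im u^*v=e(w)-h\|z_+\|^2 .
\end{equation}
For a unit vector $w\in\hat\calL$, this yields
\[
\rho\le e(w)+\rho\|z_+\|^2\le2\|u\|+2\|z_+\|\le3\|(z_+,u)\| .
\]
Let $\Psi$ be the square matrix of $w\mapsto(z_+,u)$ in a fixed orthonormal
basis of $\hat\calL$. Its singular values lie in $[\rho/3,2]$, so $K$ and $Z$
exist and $\|Z\|\le6/\rho$. A swap replaces $(u_j,v_j)$ by $(v_j,-u_j)$, and
thus multiplies $\det\Psi$ by $\det Z_{jj}$. This bounds the number of swaps.

Consider the final coordinates. By~\eqref{eq:energy}, $u^*(\im Z)u=e(w)$ when
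$z_+=0$, so $\im Z\succ0$. We claim that
\begin{equation}\label{eq:diagZ}
\|\im Z_{jj}\|\le16\kappa^2\quad\text{for all }j .
\end{equation}
For a block of order one, this follows from $|Z_{jj}|\le4$. A block of order two
occurs only if $\ff=\rr$, and then $w^T\hat Jw'=w^T\hat Aw'=0$ for all
$w,w'\in\hat\calL$. Take $z_+=z'_+=0$. Since $E_-^TJE_-=0$, the first identity
gives $p^Tq'=q^Tp'$ and hence $u^Tv'=v^Tu'$. So $Z=Z^T$. The second reads
\[
\xi^TA_D\xi'=z^TA'z'+\xi^TCz'+z^TC^T\xi' .
\]
As $\|z\|^2\le2e(w)$ and $\rho\|\xi\|^2\le e(w)$, the right-hand side has modulus
at most $3\kappa\sqrt{e(w)e(w')}$. We have $\|(u,v)-\xi\|=\rho\|\xi\|$. So
replacing $\xi,\xi'$ by $(u,v),(u',v')$ changes the left-hand side by at most the
same amount. Therefore
\[
|u^T(ZD+D^TZ)u'|\le6\kappa\sqrt{e(w)e(w')} .
\]
Let $u,u'$ be supported on block $j$ and be real orthonormal eigenvectors of the
real symmetric matrix $\im Z_{jj}$, with eigenvalues $y_1\ge y_2>0$. Taking
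imaginary parts gives $|b|(y_1-y_2)\le6\kappa\sqrt{y_1y_2}$. Reducing the real
and imaginary parts of $Z_{jj}$ to diagonal form by one congruence shows that
$y_1y_2\le|\det Z_{jj}|\le4$. Thus $y_1\le2+12\kappa^2$, which
proves~\eqref{eq:diagZ}.

Taking the trace, we get $\|\im Z\|\le16n\kappa^2$. For $z_+=0$, it follows that
$\rho\|\xi\|^2\le e(w)\le16n\kappa^2\|u\|^2$. Hence
$\rho\|Z\|\le6\kappa\sqrt{n\rho}\le1/2$. Next, polarize~\eqref{eq:energy} between
a vector $w$ with $z_+=0$ and a vector $w'$ with $u'=0$. The Cauchy--Schwarz
inequality gives $|u^*Kz'_+|\le2\sqrt{e(w)e(w')}$, where $e(w')=h\|z'_+\|^2$.
Hence $\|K\|\le8\kappa\sqrt n$.

Now let $w=(z,0,q)\in\hat\calL$. Then $u=-i\rho q$ and $v=q$, so that
\begin{equation}\label{eq:q}
q=(I+i\rho Z)^{-1}Kz_+,\qquad \|q\|\le16\kappa\sqrt n\,\|z\| .
\end{equation}
These vectors $w$ form a subspace over $\ff$ of dimension at least $n$, and each
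is determined by $z_+$. So the output has dimension $n$. Since $p=0$, we have
$\xi^*B\xi=\xi^*A_D\xi=0$. Therefore $z^*Bz=0$ and
$|z^*A'z|\le2\|C\|\|q\|\|z\|$.
\end{proof}

\begin{lmm}\label{lmm:ext}
The constants $c_1,c_2,c_3$ can be chosen, with $c_1$ as large as desired, so
that the following holds. If $\mu(H)\le\nu$, then, with probability at least
$0.88$, points 1--5 of Algorithm~\ref{al:main} give $\|V\|\lesssim1$ and
$\|A'-A\|\lesssim\eps$, the matrix $\hat A$ satisfies the hypotheses of
Lemma~\ref{lmm:remove} with $32\sqrt n\,\kappa\rho\le\eps$, and
$\sup_\omega\|(\hat A+\omega\hat B)^{-1}\|$ is polynomial.
\end{lmm}
\begin{proof}
We have $\lambda_n(\pm A+2\nu I+\omega B)\ge\nu$, whereas
$\eta\lesssim\eps\nu$ gives $\eta<\nu$. By Lemma~\ref{lmm:semi},
$\pm z^*Az\ge-3\nu\|z\|^2$ on $\calL_\pm$. By Proposition~\ref{prp:angle}(b),
$\|V\|\lesssim1$ and $|t_j|\lesssim1$. These four events fail with total
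probability at most $0.06$. Let $L_\pm=[l_1^\pm,\dots,l_n^\pm]$. Since
$\nu=\eps^2\tau$, we obtain in the new coordinates
\begin{equation}\label{eq:Phi}
\Phi_\pm:=\pm L_\pm^*AL_\pm+\eps\tau I\succeq0 .
\end{equation}

Let us first bound the blocks in~\eqref{eq:W}. Put
$\hat t_j=\max\{|t_j|,\tau\}$. As $\|l_j^+-l_j^-\|\le2\hat t_j$, the $j$th
diagonal entry of $\Phi_++\Phi_-$ is $\lesssim\hat t_j$. By~\eqref{eq:Phi},
\begin{equation}\label{eq:entries}
|(l_j^{s})^*A\,l_k^{s'}|\lesssim(\hat t_j\hat t_k)^{1/2}
\end{equation}
when the signs $s,s'$ are equal. If they differ, change the sign of the vector
with the smaller $\hat t$. This costs $\lesssim\min\{\hat t_j,\hat t_k\}$,
so~\eqref{eq:entries} holds in all cases. The columns of $N$ are
$(l_j^++l_j^-)/2$. Moreover $\|W\|\lesssim\tau^{-1/2}$, and the second block of
$W$ has norm at most $\tau^{1/2}$. It follows that $\|W^*AW\|\lesssim1$.

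Consider next the four replacements of point 4. For $(x,y)=Y_+a+Y_-b$, we have
\[
\|a\|^2-\|b\|^2=2\sum_{|t_j|>\tau}\sign(t_j)\,\mathrm{Re}\,\bar x_jy_j ,
\]
so the first one changes $A$ by at most $2\eps$. The second removes the block
$N^*AN$, of norm $\lesssim\tau$. The last two multiply a submatrix of $A$ by
$\Lambda^{-1}$ and add $\eps\Lambda^{-1}\Gamma_1$ to a part of it, with the
adjoint change in the adjoint submatrix. Thus $\|A'-A\|\lesssim\eps$ when
$\|\Gamma_1\|,\|\Gamma_2\|\le20n$.

Let $M_1=A_1+\omega B$ with the new $A_1$. By~\eqref{eq:Phi}, its diagonal blocks
are $\succeq\eps I$ and $\preceq-\eps I$. The Hermitian part of
$\diag(I,-I)M_1$ is then $\succeq\eps I$, so $\|M_1^{-1}\|\le1/\eps$. With the
blocks of $A'$, consider
\[
\hat M=\mat{0&F_0^*+i\omega I&C_x^*&C_x^*\\
F_0-i\omega I&G_0&C_y^*&0\\ C_x&C_y&M_1&0\\ C_x&0&0&-M_1}.
\]
In the Schur complement of $\diag(M_1,-M_1)$, the two terms $C_x^*M_1^{-1}C_x$
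cancel. What remains is
\[
\mat{0&\Xi^*\\ \Xi&G_0-C_y^*M_1^{-1}C_y},\qquad
\Xi=\Lambda^{-1}\bigl(g(\omega)+\eps\Gamma_1-i\omega\Lambda\bigr).
\]
Here $g(\omega)=F_0-C_y^*M_1^{-1}C_x$ is formed with the old $F_0$ and $C_y$. It
does not depend on $\Gamma_1,\Gamma_2$, and its norm and Lipschitz constant are
$\lesssim\eps^{-2}$. By Proposition~\ref{prp:gauss}, with probability at least
$0.99$ we have $\|\Xi^{-1}\|\lesssim\eps^{-11}$ for all $\omega$. Block
elimination then gives
\begin{equation}\label{eq:hatM}
\|\hat M^{-1}\|\lesssim\eps^{-25}\quad\text{for all }\omega .
\end{equation}

In point 5, the spectral projector onto the stable subspace of $JA_1$ is
$Y_R(Y_L^*Y_R)^{-1}Y_L^*$. Its norm is $\|(Y_L^*Y_R)^{-1}\|$, which is
$\lesssim\eps^{-3}$ by Proposition~\ref{prp:sign}. So $V_0$ is symplectic with
$\|V_0\|\lesssim\eps^{-3}$, and $V_0^*A_1V_0=\smat{0&R_1^*\\R_1&0}$ with
$\|R_1\|\le\|A_1\|\lesssim1$. With probability at least $0.95$,
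Proposition~\ref{prp:diag} applies, and $A_1':=V_1^{-*}A_DV_1^{-1}$ satisfies
$\|A_1'-A_1\|\le\gamma\|V_0\|^2$. The congruence with $\diag(W,V_1^{-1})$ turns
$\hat A+\omega\hat B$ into $\hat M$ with $A_1$ replaced by $A_1'$ in the last
block.

We can now choose the constants. Take $c_1$ so large that
$\gamma\|V_0\|^2\|\hat M^{-1}\|\le1/2$. Then~\eqref{eq:hatM} survives the
replacement, up to a factor two. Proposition~\ref{prp:diag} provides
$\kappa=\eps^{-c}$, with $c$ independent of $c_2$ and $c_3$, that bounds
$\|A'\|$, $\|D\|$, the numbers $1/|b|$ and $\|V_1\|\|C_x\|$. Take $c_2$ so large
that $\rho\le\eps/(144n\kappa^2)$, and then $c_3$ so large that
$\|C\|\le\tau^{1/2}\kappa\le\rho$. Since $\|W\|$ and $\|V_1\|$ are polynomial, so
is $\|(\hat A+\omega\hat B)^{-1}\|$.
\end{proof}

\begin{thrm}\label{thm:main}
There is an absolute constant $c_*$ with the following property. Let
$H\in\ff^{2n\times2n}$ be Hamiltonian with $\|H\|\le1$, and let
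$0<\delta\le1/2$. Assume that $H$ has a Hamiltonian Schur form or, more
generally, that $\mu(H)\le(\delta/n)^{c_*}$. Then Algorithm~\ref{al:main} can be
run with $O(n^3\log^2(n/\delta))$ floating-point operations on numbers of
$O(\log(n/\delta))$ bits. With probability at least $3/4$, it returns
$\tilde U$, $T$ and $G=G^*$ over $\ff$ such that
\[
\boxed{\,U^*(H+E)U=\mat{T&G\\0&-T^*},\qquad
\|E\|\le\delta,\qquad\|\tilde U-U\|\le\delta\,}
\]
for a Hamiltonian $E$ and a unitary symplectic $U$ over $\ff$. The matrix $T$ is
upper triangular if $\ff=\cc$ and upper quasi-triangular if $\ff=\rr$, and its
eigenvalues have negative real parts.
\end{thrm}
\begin{proof}
Choose $c_*$ so that $(\delta/n)^{c_*}\le\nu$, and assume exact arithmetic first.
By Lemma~\ref{lmm:ext}, $\hat J\hat A$ has no imaginary eigenvalue. It is
Hamiltonian up to a permutation of the coordinates, so its stable subspace is a
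valid input of Algorithm~\ref{al:remove}. By Lemma~\ref{lmm:remove}, $\calL$ has
residual at most $\eps$ for $A'$. So $V\calL$ has residual $\lesssim\eps$ for
the original matrix. By~\eqref{eq:blocks} and Proposition~\ref{prp:gauss} with
$g=F$,
\[
\|U_{X_1}^*HU_{X_1}-H'\|\lesssim\eps,\qquad
\|(H'-i\omega I)^{-1}\|\lesssim\eps^{-6}\quad\text{for all }\omega .
\]
The restriction $F_s$ obeys the same resolvent bound. For $c_1$ large, every
matrix within $2\gamma$ of $F_s$ therefore has its spectrum in the open left
half-plane. Since $\|T-Q_3^*F_sQ_3\|\le\gamma\le\eps$, the statement holds with
$\|E\|\lesssim\eps$, that is, with $\|E\|\le\delta/2$. The probability of failure
is at most $0.12+0.01+0.05$.

We turn to rounding errors. With the computed run we associate an exact run
whose matrices differ negligibly from the computed ones. The algorithm involves
three kinds of choices that are not continuous in the data, and the exact run
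copies them from the computed run.

(i) In a Hermitian eigendecomposition, the exact run uses the stored diagonal
matrix and the unitary matrix near the stored one. Sorting and comparison with
$\theta$ or $\tau$ are then identical in the two runs. The decomposition holds up
to a negligible term. It enters the proofs only through the bounds on $V$, $s_j$
and $t_j$ and through \eqref{eq:cross}, \eqref{eq:ritz} and~\eqref{eq:Phi}, all of
which absorb such a term. For a computed orthonormal basis, the exact run uses a
nearby orthonormal basis of the exact subspace.

(ii) The exact run uses the stored $Q_1,D,Q_2,D'$, to which
Proposition~\ref{prp:diag} applies as they are.

(iii) The exact run performs the same swaps. These are implemented by updating
$\Psi^{-1}$ with the Sherman--Morrison--Woodbury formula, after which all blocks
$Z_{jj}$ are recomputed. Both take $O(n^2)$ operations, and the full $K$ and $Z$
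are formed only at the end. The matrix inverted in the update is $Z_{jj}$, and
its inverse is the new $-Z_{jj}$. Thus all matrices involved have norm
$O(1/\rho)$. If the stored matrix is $(\Psi+\Delta)^{-1}$, an exact update leaves
$\Delta$ unchanged, and rounding adds to it a polynomial multiple of
$\mathbf u$. So $\Delta$ stays negligible over the $O(n\log(1/\rho))$ swaps, and
the last sentence of Lemma~\ref{lmm:remove} applies. Letting $z_+$ run through the
columns of $I$ in~\eqref{eq:q} gives a basis $Y$ of $\calL$ with $Y^*Y=2I$.

The lemmas therefore hold for the exact run, since each random choice is
independent of everything constructed before it. What remains is a bounded number
of products, inversions, QR factorizations, sign functions and ranges of
projectors. The proofs above give polynomial bounds for all the norms, inverses
and resolvents that these require. By Section~\ref{sec:impl}, each of them turns
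negligible errors into negligible errors. The final $T$ is computed with its
exact zero pattern and $G$ is symmetrized, so their errors only add a negligible
Hamiltonian term to $E$. Hence $\mathbf u=\eps^c$ suffices. Every kernel costs
$O(n^3\log^2(1/\eps))$ operations, and $\log(1/\eps)=O(\log(n/\delta))$. A run
that breaks down or exceeds this cost is stopped and counted as a failure.
\end{proof}

On a machine with fixed unit roundoff $\mathbf u_0\le1/(2n)$, take
$\delta=\mathbf u_0$. The working precision is then a bounded number of machine
words, independent of $n$ and $H$. After rounding the output, we obtain the
Hamiltonian backward error $O(\sqrt n\,\mathbf u_0)\|H\|$ at the cost of
$O(n^3\log^2(1/\mathbf u_0))$ machine operations, for every stored matrix that has
a Hamiltonian Schur form.

The theorem also bounds the distance $d(H)$ from $H$ to the Hamiltonian matrices
over $\ff$ without imaginary eigenvalues. This distance arises in the passivation
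of linear systems~\cite{ABKMM11}.

\begin{crllr}\label{cor:dist}
Every Hamiltonian $H\in\ff^{2n\times2n}$ with $\|H\|\le1$ satisfies
$\mu(H)\le d(H)\le2n\,\mu(H)^{1/c_*}$.
\end{crllr}
\begin{proof}
The lower bound holds because $\mu$ is $1$-Lipschitz and vanishes on matrices
without imaginary eigenvalues. Let $\delta>n\mu(H)^{1/c_*}$. If $\delta\le1/2$,
the theorem gives $d(H)\le\delta$. Otherwise $d(H)\le\|H\|<2\delta$.
\end{proof}

\section{Comparisons with earlier approaches}\label{sec:comp}

One can apply an unstructured method to $H$, extract the stable subspace, and
move to a nearby Lagrangian subspace. This succeeds when the rounding errors are
small compared with a power of $1/\sup_\omega\|(H-i\omega I)^{-1}\|$. However,
the resolvent may be exponentially large even when no eigenvalue is near the
axis. For $H=\diag(F,-F^*)$, with $F$ bidiagonal with entries $-1/4$ and $1/2$, we
have $\|H^{-1}\|\ge2^n$. So this argument requires a number of bits at least
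proportional to $n$. Nor can the resolvent be reduced by a blind Hamiltonian
perturbation, as the approach of~\cite{BGKS23,Col26} would suggest. The matrix
$\smat{0&I\\ sI+\Delta&0}$, with $s>0$ and $\Delta=\Delta^*$, has imaginary
eigenvalues as soon as $\Delta$ has an eigenvalue below $-s$. In
Algorithm~\ref{al:main}, random perturbations are applied only in coordinates where
they cannot have this effect.

Enlarging a structured eigenproblem is a known device~\cite{BMX97,BBMX02}. There
the structured backward error refers to the larger problem. Our extension is a
different one, and Lemma~\ref{lmm:remove} carries the backward error back to $H$.

The eigenvalue curves of $A+\omega B$, and the merging of eigenvalues of opposite
sign characteristic, are used in~\cite{ABKMM11} to compute upper bounds on the
perturbation that clears the imaginary axis. For $\ff=\cc$, the fact that
$\mu(H)=0$ implies the existence of an invariant Lagrangian subspace also follows
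from the description of higher rank numerical ranges in~\cite{LS08}.
Corollary~\ref{cor:dist} is a quantitative form of this fact over both fields.

On the other hand, the methods of~\cite{CLM07,MSW09} are deterministic and run in
ordinary precision. Our constants $c_0,\dots,c_3$ are large, we have not tried to
reduce them, and we report no numerical experiments. Algorithm~\ref{al:main}
establishes a worst-case guarantee and is not meant to replace those methods in
software. Note also that if $H$ is merely within $s$ of a matrix with a
Hamiltonian Schur form, the theorem guarantees a backward error of order
$ns^{1/c_*}$, not of order $s$.

\section{Conclusion}\label{sec:concl}

A Hamiltonian Schur form can be computed in a strongly backward stable way
whenever it exists, for real and for complex matrices, in cubic time up to a
squared logarithm and with logarithmic precision. Apart from Hermitian
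eigenproblems and a bounded number of sign functions, the only spectral
computations are two unstructured eigenproblems of order at most $n$. Whether the
same guarantee can be reached with constants small enough for practice is left
open.

\begin{thebibliography}{ABKMM11}
\small

\bibitem[AV10]{AV10} P.-A. Absil and P. Van Dooren, \emph{Two-sided
Grassmann--Rayleigh quotient iteration}, Numer. Math. 114 (2010), 549--571.

\bibitem[ABKMM11]{ABKMM11} R. Alam, S. Bora, M. Karow, V. Mehrmann, and J. Moro,
\emph{Perturbation theory for Hamiltonian matrices and the distance to
bounded-realness}, SIAM J. Matrix Anal. Appl. 32 (2011), 484--514.

\bibitem[AM91]{AM91} G. Ammar and V. Mehrmann, \emph{On Hamiltonian and
symplectic Hessenberg forms}, Linear Algebra Appl. 149 (1991), 55--72.

\bibitem[BGKS20]{BGKS20} J. Banks, J. Garza-Vargas, A. Kulkarni, and
N. Srivastava, \emph{Overlaps, eigenvalue gaps, and pseudospectrum under real
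Ginibre and absolutely continuous perturbations}, arXiv:2005.08930.

\bibitem[BGKS23]{BGKS23} J. Banks, J. Garza-Vargas, A. Kulkarni, and
N. Srivastava, \emph{Pseudospectral shattering, the sign function, and
diagonalization in nearly matrix multiplication time}, Found. Comput. Math. 23
(2023), 1959--2047.

\bibitem[BBMX02]{BBMX02} P. Benner, R. Byers, V. Mehrmann, and H. Xu,
\emph{Numerical computation of deflating subspaces of
skew-Hamiltonian/Hamiltonian pencils}, SIAM J. Matrix Anal. Appl. 24 (2002),
165--190.

\bibitem[BMX97]{BMX97} P. Benner, V. Mehrmann, and H. Xu, \emph{A new method for
computing the stable invariant subspace of a real Hamiltonian matrix}, J. Comput.
Appl. Math. 86 (1997), 17--43.

\bibitem[BMX98]{BMX98} P. Benner, V. Mehrmann, and H. Xu, \emph{A numerically
stable, structure preserving method for computing the eigenvalues of real
Hamiltonian or symplectic pencils}, Numer. Math. 78 (1998), 329--358.

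\bibitem[Bye86]{Bye86} R. Byers, \emph{A Hamiltonian QR algorithm}, SIAM J. Sci.
Statist. Comput. 7 (1986), 212--229.

\bibitem[CW01]{CW01} A. Carbery and J. Wright, \emph{Distributional and $L^q$
norm inequalities for polynomials over convex bodies in $\rr^n$}, Math. Res. Lett.
8 (2001), 233--248.

\bibitem[CLM07]{CLM07} D. Chu, X. Liu, and V. Mehrmann, \emph{A numerical method
for computing the Hamiltonian Schur form}, Numer. Math. 105 (2007), 375--412.

\bibitem[Col26]{Col26} M. J. Colbrook, \emph{Schur decomposition with logarithmic
precision in cubic time up to logarithmic factors}, arXiv:2611.29923.

\bibitem[DS06]{DS06} E. B. Davies and B. Simon, \emph{Eigenvalue estimates for
non-normal matrices and the zeros of random orthogonal polynomials on the unit
circle}, J. Approx. Theory 141 (2006), 189--213.

\bibitem[Hig02]{Hig02} N. J. Higham, \emph{Accuracy and Stability of Numerical
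Algorithms}, 2nd ed., SIAM, 2002.

\bibitem[JSS20]{JSS20} V. Jain, A. Sah, and M. Sawhney, \emph{On the real Davies'
conjecture}, arXiv:2005.08908.

\bibitem[LS08]{LS08} C.-K. Li and N.-S. Sze, \emph{Canonical forms, higher rank
numerical ranges, totally isotropic subspaces, and matrix equations}, Proc. Amer.
Math. Soc. 136 (2008), 3013--3023.

\bibitem[LMX99]{LMX99} W.-W. Lin, V. Mehrmann, and H. Xu, \emph{Canonical forms
for Hamiltonian and symplectic matrices and pencils}, Linear Algebra Appl.
302--303 (1999), 469--533.

\bibitem[MP12]{MP12} V. Mehrmann and F. Poloni, \emph{Doubling algorithms with
permuted Lagrangian graph bases}, SIAM J. Matrix Anal. Appl. 33 (2012), 780--805.

\bibitem[MSW09]{MSW09} V. Mehrmann, C. Schr\"oder, and D. S. Watkins, \emph{A new
block method for computing the Hamiltonian Schur form}, Linear Algebra Appl. 431
(2009), 350--368.

\bibitem[PV81]{PV81} C. Paige and C. Van Loan, \emph{A Schur decomposition for
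Hamiltonian matrices}, Linear Algebra Appl. 41 (1981), 11--32.

\bibitem[Rob80]{Rob80} J. D. Roberts, \emph{Linear model reduction and solution
of the algebraic Riccati equation by use of the sign function}, Internat. J.
Control 32 (1980), 677--687.

\bibitem[VL84]{VL84} C. Van Loan, \emph{A symplectic method for approximating all
the eigenvalues of a Hamiltonian matrix}, Linear Algebra Appl. 61 (1984),
233--251.

\bibitem[Wat06]{Wat06} D. S. Watkins, \emph{On the reduction of a Hamiltonian
matrix to Hamiltonian Schur form}, Electron. Trans. Numer. Anal. 23 (2006),
141--157.

\bibitem[Wil65]{Wil65} J. H. Wilkinson, \emph{The Algebraic Eigenvalue Problem},
Clarendon Press, 1965.

\end{thebibliography}
\end{document}
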